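\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[square]{natbib}

\DeclareMathOperator{\wt}{wt}
\newcommand{\K}{\mathcal{K}}

\title{Identities of the Kauffman Monoids $\K_3$ and $\K_4$:\\ A Proof from the Defining Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Identities of $\K_3$ and $\K_4$}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Kitov and Volkov proved that the Kauffman monoids $\K_3$ and $\K_4$ satisfy the same identities. We give a short proof that uses only the defining relations and does not require knowing what these identities are. The value of a word in $\K_4$ turns out to be determined by the values in $\K_3$ of four words obtained from it by renaming letters. In particular, $\K_4$ is a quotient of a submonoid of the fourth direct power of $\K_3$.
\end{abstract}

\section{Background I: Identities and equational equivalence}

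This paper is about the coincidence of the identities of two infinite monoids that come from knot theory. The only prerequisite is the notion of a monoid presentation. We fix the terminology for identities here, and introduce the monoids and review what is known about them in Section~\ref{sec:kauffman}. The proof occupies Sections~\ref{sec:k3} and~\ref{sec:k4}.

For an alphabet $A$, let $A^*$ be the monoid of all words over $A$, the empty word included. The length of a word $u$ is denoted by $|u|$. Maps are written to the right of their arguments.

An \emph{identity} $w\bumpeq w'$ is a pair of nonempty words over a countably infinite alphabet $X$. It \emph{holds} in a semigroup $\mathcal{S}$ if $w$ and $w'$ take the same value whenever their letters are replaced by elements of $\mathcal{S}$. Two semigroups in which the same identities hold are \emph{equationally equivalent}. The problem of deciding whether an input identity holds in a fixed semigroup $\mathcal{S}$ is denoted by \textsc{Check-Id}($\mathcal{S}$).

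One way to prove that two semigroups are equationally equivalent is to describe the identities of each and compare the descriptions. Another is to build each semigroup from the other by means of direct products, subsemigroups and quotients, as these operations preserve identities. For instance, \citet{CMR22} proved the equational equivalence of the hypoplactic monoids of rank at least~2 by embedding them into direct powers of the one of rank~2. Kauffman monoids have been treated in the first way. We take the second.

\section{Background II: Kauffman monoids}
\label{sec:kauffman}

For $n\ge2$, put $A_n:=\{c,h_1,\dots,h_{n-1}\}$. The letters $h_i$ are called \emph{hooks}. The \emph{Kauffman monoid} $\K_n$ has the generating set $A_n$ and the defining relations
\begin{align}
&h_ih_j=h_jh_i    &&\text{if } |i-j|\ge 2,\label{eq:far}\\
&h_ih_jh_i=h_i    &&\text{if } |i-j|=1,\label{eq:near}\\
&h_i^2=ch_i=h_ic  &&\text{for all } i.\label{eq:square}
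\end{align}
By~\eqref{eq:square}, the element $c$ is central. For $u,v\in A_n^*$, we write $u\equiv_n v$ if $u$ and $v$ represent the same element of $\K_n$. The monoid $\K_n$ can also be realized by planar diagrams \citep{Ka90,BDP02}.

For $n\ge3$, the identities of $\K_n$ have no finite basis \citep{ACHLV15}. \citet{Chen20} described the identities of $\K_3$, relying on a theorem of \citet{SV17} about the free product of two trivial semigroups. \citet{KV20} then discovered that $\K_3$ and $\K_4$ are equationally equivalent.

Their proof, the only one we are aware of, runs as follows. The monoid $\K_4$ is realized by diagrams and extended by an inverse of $c$. A `cutting' map is shown to be an endomorphism of an ideal of the extended monoid, by a case analysis that covers 117 pairs of diagrams. This decomposes the ideal into a subdirect product of two Rees matrix semigroups over the infinite cyclic group. Finally, a description of the identities of Rees matrix semigroups over abelian groups is compared with the description of the identities of $\K_3$.

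The proof below uses none of these steps and quotes no earlier result. It consists of two short lemmas about the relations \eqref{eq:far}--\eqref{eq:square} and one counting formula.

\section{Words and their invariants in $\K_3$}
\label{sec:k3}

A \emph{link} of a word $u\in A_4^*$ is a pair of occurrences of hooks in $u$ with no hook between them; they may be separated by a power of $c$. Thus, a word with $m\ge1$ occurrences of hooks has $m-1$ links. A link is a \emph{repeat} if its two hooks are equal, and a \emph{leap} if they are $h_1$ and $h_3$, in either order. The \emph{weight} of $u$ is
\[
\wt(u):=(\text{number of occurrences of $c$ in $u$})+(\text{number of repeats in $u$}).
\]
For example, $h_1ch_3h_2h_2$ has three links, of which the first is a leap and the last is a repeat, and its weight is~2. These definitions apply in particular to words over $A_3\subset A_4$.

The next lemma expresses in terms of words the coordinates on $\K_3$ used by \citet{Chen20}.

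\begin{lemma}
\label{lem:k3}
If $u,v\in A_3^*$ and $u\equiv_3v$, then $\wt(u)=\wt(v)$. Moreover, either neither word contains a hook, or $u$ and $v$ have the same first hook and the same last hook.
\end{lemma}

\begin{proof}
It suffices to consider $u=psq$ and $v=ps'q$, where $s=s'$ is a defining relation of $\K_3$. There are no relations~\eqref{eq:far} for $n=3$. In \eqref{eq:near} and~\eqref{eq:square}, every side has $h_i$ as both its first and its last hook. Hence replacing $s$ by $s'$ changes neither the first and last hooks of the whole word nor the hooks in the links that join this factor to $p$ and to $q$. Also, $\wt(s)=\wt(s')$, the common value being 0 in~\eqref{eq:near} and 1 in~\eqref{eq:square}.\qed
\end{proof}

\section{Structure and identities of $\K_4$}
\label{sec:k4}

The \emph{type} of a word over $A_4$ that contains a hook records three things: its first hook, its last hook, and whether or not it has a leap. The words without hooks form one further type. The type of a word determines its value in $\K_4$ up to a power of $c$:

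\begin{lemma}
\label{lem:k4}
For each type, there is a word $t\in A_4^*$ such that every word $u$ of this type satisfies $u\equiv_4c^mt$ for some $m\ge0$.
\end{lemma}

\begin{proof}
For words without hooks, let $t$ be empty. Now let $u$ have first hook $h_i$ and last hook $h_j$. Since $c$ is central and erasing it does not affect the type, we may assume that $u$ consists of hooks only.

\smallskip

\noindent\textbf{\emph{Case 1}}: $u$ has no leap.

As long as possible, replace a factor $h_kh_k$ or $h_kh_{k\pm1}h_k$ by $h_k$. Each step shortens the word and keeps its type, and by \eqref{eq:near} and~\eqref{eq:square}, the final word $t$ satisfies $u\equiv_4c^mt$ for some $m\ge0$. In $t$, consecutive indices differ by exactly~1 and never change direction. Thus they run monotonically from $i$ to $j$, so $t$ depends only on $i$ and $j$.

\smallskip

\noindent\textbf{\emph{Case 2}}: $u$ has a leap.

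Put $z:=h_1h_3$. By~\eqref{eq:far}, $z\equiv_4h_3h_1$, so $u\equiv_4pzq$, where $p$ and $q$ are the parts of $u$ before and after some leap. As $z$ can be made to start with either of $h_1,h_3$, the relations \eqref{eq:near} and~\eqref{eq:square} give
\[
h_k\,z\equiv_4cz,\qquad h_k\,h_2z\equiv_4z\quad(k=1,3),\qquad h_2\,h_2z\equiv_4c\,h_2z.
\]
Let $a_2:=h_2$, and let $a_1$ and $a_3$ be empty. We see that for all $k,\ell\in\{1,2,3\}$, the word $h_k\,a_\ell z$ is equal in $\K_4$ to $a_kz$ or to $c\,a_kz$. Multiplying $z$ by the letters of $p$ one at a time, we get $pz\equiv_4c^ra_iz$ for some $r\ge0$. (This includes the case of empty $p$, where $i\ne2$.) By left-right symmetry, $zq\equiv_4c^sza_j$ for some $s\ge0$. Hence $u\equiv_4c^{r+s}a_iza_j$, and we take $t:=a_iza_j$.\qed
\end{proof}

Define four homomorphisms $\varphi_0,\varphi_1,\varphi_2,\varphi_3\colon A_4^*\to A_3^*$ by the table
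\begin{equation}
\label{eq:table}
\setlength{\arraycolsep}{7pt}
\begin{array}{c|cccc}
          & c & h_1 & h_2 & h_3\\ \hline
\varphi_0 & c & c   & c   & c  \\
\varphi_1 & c & h_2 & h_1 & h_1\\
\varphi_2 & c & h_1 & h_2 & h_1\\
\varphi_3 & c & h_1 & h_1 & h_2
\end{array}
\end{equation}
So $\varphi_0$ records the length, and for $k=1,2,3$, the map $\varphi_k$ sends $h_k$ to $h_2$ and the other two hooks to $h_1$.

The map $\varphi_2$ just renames $h_3$ as $h_1$. It turns the relation $h_1h_3=h_3h_1$ into $h_1^2=h_1^2$, and each relation \eqref{eq:near} or~\eqref{eq:square} of $\K_4$ into a defining relation of $\K_3$. Therefore, for all $u,v\in A_4^*$,
\begin{equation}
\label{eq:fold}
u\equiv_4v\quad\text{implies}\quad u\varphi_2\equiv_3v\varphi_2.
\end{equation}
The other three maps do not have this property, and they will be applied to words only. Together, the four maps give an implication in the opposite direction.

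\begin{proposition}
\label{prop:main}
If $u,v\in A_4^*$ and $u\varphi_k\equiv_3v\varphi_k$ for $k=0,1,2,3$, then $u\equiv_4v$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:k3}, $\wt(u\varphi_k)=\wt(v\varphi_k)$ for each $k$. We first show that $u$ and $v$ have the same type.

For $k=1,2,3$, the first hook of $u$ is $h_k$ exactly when the first hook of $u\varphi_k$ is $h_2$. The same goes for last hooks, and for $v$. So, by Lemma~\ref{lem:k3}, either neither word contains a hook, and then their types agree, or they have the same first hook and the same last hook. In the latter case it remains to compare their leaps. For $i<j$, let $n_{ij}$ be the number of links of $u$ formed by $h_i$ and $h_j$, in either order. Then
\begin{align*}
\wt(u\varphi_0)&=\wt(u)+n_{12}+n_{13}+n_{23}+1, & \wt(u\varphi_1)&=\wt(u)+n_{23},\\
\wt(u\varphi_2)&=\wt(u)+n_{13}, & \wt(u\varphi_3)&=\wt(u)+n_{12}.
\end{align*}
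The first equality holds because both of its sides equal $|u|$. The others hold because merging two hooks turns precisely the links between them into new repeats. Taking the alternating sum, we obtain
\begin{equation}
\label{eq:leaps}
2n_{13}+1=\wt(u\varphi_0)-\wt(u\varphi_1)+\wt(u\varphi_2)-\wt(u\varphi_3).
\end{equation}
Here $n_{13}$ is the number of leaps in $u$. The same formula applies to $v$, so $u$ and $v$ have equally many leaps, and hence the same type.

By Lemma~\ref{lem:k4}, $u\equiv_4c^rt$ and $v\equiv_4c^st$ for some word $t$ and some $r,s\ge0$. Now \eqref{eq:fold} and Lemma~\ref{lem:k3} give
\[
r+\wt(t\varphi_2)=\wt(u\varphi_2)=\wt(v\varphi_2)=s+\wt(t\varphi_2).
\]
Thus $r=s$ and $u\equiv_4v$.\qed
\end{proof}

The theorem of \citet{KV20} follows at once.

\begin{theorem}
\label{thm:main}
An identity holds in $\K_4$ if and only if it holds in $\K_3$.
\end{theorem}

\begin{proof}
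The inclusion $A_3\subset A_4$ induces a homomorphism $\K_3\to\K_4$. It is injective by~\eqref{eq:fold}, because $\varphi_2$ fixes all words over $A_3$. Hence the identities of $\K_4$ hold in $\K_3$.

Conversely, let $w\bumpeq w'$ hold in $\K_3$, and consider any substitution of elements of $\K_4$ for the letters of $X$. Choosing a word over $A_4$ to represent each of these elements gives a homomorphism $\sigma\colon X^*\to A_4^*$. For each $k$, the words $w\sigma\varphi_k$ and $w'\sigma\varphi_k$ arise from $w$ and $w'$ by the same substitution $x\mapsto x\sigma\varphi_k$, so they are equal in $\K_3$. Proposition~\ref{prop:main} yields $w\sigma\equiv_4w'\sigma$. Thus $w\bumpeq w'$ holds in $\K_4$.\qed
\end{proof}

\begin{remark}
Several ingredients of the proof have precursors. The map $\varphi_2$ is the analogue of the classical homomorphism from the braid group on four strands onto that on three strands which identifies the first and third generators. It takes over the role of the cutting map of \citet{KV20}. Lemma~\ref{lem:k4} is a variant, for $n=4$, of the reduction to the normal form of \citet{Jo83}; we do not need uniqueness of that form. The $9+4$ words $t$ of Cases 1 and~2 are those that label the nonidentity diagrams in \citep[Section~4]{KV20}, and leaps correspond to the zeros of the $3\times3$ sandwich matrix found there. Substitutions that single out a letter in order to detect first letters, last letters and factors of length~2 are a standard device; see \citep[Section~3]{KV20}. The shortcut here comes from applying this device to the three hooks rather than to the letters of an identity.
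\end{remark}

Proposition~\ref{prop:main} also gives a structural explanation of the theorem, which we have not found in the literature.

\begin{corollary}
The monoid $\K_4$ is a quotient of the submonoid of $\K_3\times\K_3\times\K_3\times\K_3$ generated by the four columns of the table~\eqref{eq:table}.
\end{corollary}

\begin{proof}
This submonoid consists of the quadruples represented by $(u\varphi_0,u\varphi_1,u\varphi_2,u\varphi_3)$ with $u\in A_4^*$. Send such a quadruple to the value of $u$ in $\K_4$. The map is well defined by Proposition~\ref{prop:main}, and it is a surjective homomorphism by construction.\qed
\end{proof}

\begin{remark}
The proof in \citep{KV20} shows in addition that the identities of $\K_3$ hold in the monoid $\widehat{\K}_4$, obtained from $\K_4$ by adding a generator $d$ with $cd=dc=1$. This follows from Theorem~\ref{thm:main} by a known argument; cf.\ \citep[Section~2.4]{KV23}. Let $w\bumpeq w'$ hold in $\K_3$. Substituting $c$ for one letter and 1 for the others and comparing weights, we see that each letter occurs equally often in $w$ and $w'$. Since $d$ is central, every element of $\widehat{\K}_4$ can be written as $d^mu$ with $m\ge0$ and $u\in A_4^*$. When such elements are substituted into $w$ and $w'$, the same power of $d$ factors out of both sides, and the remaining words are equal in $\K_4$ by Theorem~\ref{thm:main}.
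\end{remark}

\citet[Section~2]{Chen20} showed that whether an identity of total length $N$ in $k$ letters holds in $\K_3$ can be decided in time $O(kN\log(kN))$. Combining this with Theorem~\ref{thm:main}, we recover the algorithmic consequence drawn by \citet{KV20}.

\begin{corollary}
There is a polynomial time algorithm for \textsc{Check-Id}$(\K_4)$.\qed
\end{corollary}

The theorem does not extend to $\K_5$, since the identity $x^2yx\bumpeq xyx^2$ holds in $\K_3$ but not in $\K_5$ \citep[Proposition~6]{Chen20}. In our argument the obstruction appears already at~\eqref{eq:fold}. The map $\varphi_2$ sends odd hooks to $h_1$ and even hooks to $h_2$. For $n\ge5$, this rule would turn the relation $h_1h_4=h_4h_1$ into $h_1h_2=h_2h_1$, which fails in $\K_3$ by Lemma~\ref{lem:k3}.

\begin{thebibliography}{9}

\bibitem[Auinger et~al.(2015)]{ACHLV15}
Auinger, K., Chen, Y., Hu, X., Luo, Y., Volkov, M.V.: The finite basis problem for Kauffman monoids. Algebra Universalis \textbf{74}, 333--350 (2015)

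\bibitem[Borisavljevi\'c et~al.(2002)]{BDP02}
Borisavljevi\'c, M., Do\v{s}en, K., Petri\'c, Z.: Kauffman monoids. J. Knot Theory Ramifications \textbf{11}, 127--143 (2002)

\bibitem[Cain et~al.(2022)]{CMR22}
Cain, A.J., Malheiro, A., Ribeiro, D.: Identities and bases in the hypoplactic monoid. Comm. Algebra \textbf{50}, 146--162 (2022). arXiv:2010.06953

\bibitem[Chen et~al.(2020)]{Chen20}
Chen, Y., Hu, X., Kitov, N.V., Luo, Y., Volkov, M.V.: Identities of the Kauffman monoid $\K_3$. Comm. Algebra \textbf{48}, 1956--1968 (2020). arXiv:1901.01564

\bibitem[Jones(1983)]{Jo83}
Jones, V.F.R.: Index for subfactors. Invent. Math. \textbf{72}, 1--25 (1983)

\bibitem[Kauffman(1990)]{Ka90}
Kauffman, L.H.: An invariant of regular isotopy. Trans. Amer. Math. Soc. \textbf{318}, 417--471 (1990)

\bibitem[Kitov and Volkov(2020)]{KV20}
Kitov, N.V., Volkov, M.V.: Identities of the Kauffman monoid $\K_4$ and of the Jones monoid $\mathcal{J}_4$. In: Fields of Logic and Computation III. Lecture Notes in Comput. Sci., vol. 12180, pp. 156--178. Springer (2020). arXiv:1910.09190

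\bibitem[Kitov and Volkov(2023)]{KV23}
Kitov, N.V., Volkov, M.V.: Identities in twisted Brauer monoids. In: Semigroups, Algebras and Operator Theory. Springer Proc. Math. Stat., vol. 436, pp. 79--103. Springer (2023). arXiv:2208.00484

\bibitem[Shneerson and Volkov(2017)]{SV17}
Shneerson, L.M., Volkov, M.V.: The identities of the free product of two trivial semigroups. Semigroup Forum \textbf{95}, 245--250 (2017)

\end{thebibliography}

\end{document}
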